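\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\surf}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\add}{add}

\title{The tagged rotation: a short proof via exchange triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
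We give a short proof of Br\"ustle and Qiu's theorem that the tagged rotation
realizes the AR-translation of the cluster category of a marked surface with
non-empty boundary. The main point is that the shift and the rotation of a
non-separating loop are cones of morphisms between the same two objects.
A nilpotency argument shows that these morphisms differ by an automorphism.

\vskip .3cm
\noindent{\it Key words:} Tagged rotation, Auslander-Reiten translation,
marked surface, cluster category, exchange triangle
\end{abstract}

\maketitle

\section{Introduction}

Tagged arcs were introduced by Fomin, Shapiro and Thurston \cite{FST} to
parametrize the cluster variables of a marked surface $\surf$, which in this
paper always has non-empty boundary. The potentials of Labardini-Fragoso
\cite{LF} and the construction of Amiot \cite{A} attach to $\surf$ a cluster
category $\CC(\surf)$. By \cite{CKLP}, the tagged arcs $\alpha$ also
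parametrize the reachable indecomposable objects $X_\alpha$ of this category.

The Auslander-Reiten translation of $\CC(\surf)$ is the shift $[1]$.
Br\"ustle and Qiu \cite[Theorem~3.8]{BQ} identified it on the surface: for
every tagged arc $\alpha$,
\begin{equation}\label{eq:main}
    X_{\varrho(\alpha)}\cong X_\alpha[1].
\end{equation}
Here the tagged rotation $\varrho$ moves each endpoint on the boundary to the
next marked point and changes each tag at a puncture. Our aim is to give an
elementary proof of \eqref{eq:main} for all such surfaces, see
Theorem~\ref{thm:main}.

The formula was first found for once-punctured discs in \cite{Sch} and for
unpunctured surfaces in \cite{BZ}. A second proof of the general case is due
to Qiu and Zhou \cite[Theorem~5.2]{QZ}. It also covers curves with
self-intersections, and it rests on the description of modules and their
AR-translates over skewed-gentle algebras. One can also argue with
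laminations, after showing that indices of rigid objects \cite{DK} and shear
coordinates for tagged triangulations \cite[Theorem~13.5]{FT} obey the same
piecewise linear recursion, cf.\ \cite[Proposition~5.2]{R} and \cite{Y}.
The parallel formula for Donaldson-Thomas transformations is proved in
\cite{GS}. We need none of these tools.

From \cite{BQ} we take the plan of checking \eqref{eq:main} on a single
triangulation, and the one-flip argument for arcs with distinct endpoints,
which is reproved as Lemma~\ref{lem:distinct}. The work in \cite{BQ} lies in
the three remaining steps, and we replace each of them.
\begin{itemize}
\item A non-separating loop is treated there by following a quiver through
three mutations and applying the octahedral axiom. We read off two triangles
\[
    X_\alpha\to X\xrightarrow{f}Y\to X_\alpha[1],\qquad
    X\xrightarrow{g}Y\to X_{\varrho(\alpha)}\to X[1]
\]
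from two quadrilaterals, and observe that $f$ and $g$ factor through each
other (Lemma~\ref{lem:loop}).
\item The triangulation is built there by an induction with five base cases
and three kinds of step. We cut $\surf$ into a polygon and triangulate it as
a strip (Lemma~\ref{lem:strip}).
\item The passage to all tagged arcs uses there a lift of tagged mapping
classes to auto-equivalences. We use only the uniqueness of mutation.
\end{itemize}
The comparison of $f$ and $g$ is a very simple instance of Dehy and Keller's
principle that a rigid object is determined by its index
\cite[Section~2.3]{DK}, and we prove it directly. The potential plays no role
in the argument, as we record in the last section.

\section{Preliminaries}

\subsection{Quivers from surfaces}
We follow the terminology of \cite{FST}. Let $\surf$ be a compact connected
oriented surface with $\partial\surf\neq\emptyset$, with a finite set
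$\M\subset\partial\surf$ of marked points meeting every boundary component,
and a finite set $\PP$ of punctures in the interior. As in \cite{FST}, we
exclude unpunctured discs with at most three marked points and the
once-punctured monogon. The boundary is oriented with $\surf$ on its left.
For $A\in\M$, the boundary segment starting at $A$ ends at a marked point
$A^+$, which may equal $A$.

A \emph{loop} is an arc whose endpoints coincide. An arc is
\emph{non-separating} if $\surf$ stays connected when cut along it.
A \emph{tagged arc} is an arc that does not cut out a once-punctured monogon,
with each end at a puncture tagged plain or notched, the two ends of a loop
being tagged alike. A \emph{tagged triangulation} is a maximal set of tagged
arcs that are pairwise compatible in the sense of \cite[Section~7]{FST}.
Each of its arcs can be replaced by exactly one other tagged arc, its
\emph{flip}. Any two tagged triangulations are connected by flips
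\cite[Theorem~7.9, Proposition~7.10]{FST}.

We regard an ideal triangulation $\T$ as a tagged one, replacing the loop of
each self-folded triangle by a copy of the inner arc that is notched at the
enclosed puncture. The quiver $Q(\T)$ has the arcs of $\T$ as vertices
\cite[Definition~4.1]{FST}. Each triangle that is not self-folded gives an
arrow from each side to the next one in clockwise order, and arrows involving
boundary segments are omitted. The inner arc of a self-folded triangle gets
the same arrows as its loop. Finally, $2$-cycles are cancelled.

\subsection{The cluster category}\label{sec:category}
The quiver of an ideal triangulation carries a non-degenerate Jacobi-finite
potential \cite{LF}, and $\CC(\surf)$ is the associated generalized cluster
category \cite{A}, over an algebraically closed field. A \emph{cluster tilting
set} is the set of indecomposable summands of a cluster tilting object, up to
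isomorphism. An indecomposable object is \emph{reachable} if it lies in an
iterated mutation of the initial cluster tilting set. We use the following
standard facts.
\begin{itemize}
\item[(C1)] $\CC(\surf)$ is a Hom-finite Krull-Schmidt $2$-Calabi-Yau
triangulated category \cite{A}. In particular, an endomorphism of an
indecomposable object is invertible or nilpotent.
\item[(C2)] There is a canonical bijection $\alpha\mapsto X_\alpha$ from
tagged arcs to isomorphism classes of reachable indecomposables, which takes
tagged triangulations to cluster tilting sets
(\cite[Theorem~7.11]{FST}, \cite[Corollary~3.5]{CKLP}). In particular,
$\Hom(X_\alpha,X_\beta[1])=0$ if $\alpha$ and $\beta$ are compatible.
\item[(C3)] A cluster tilting set with one object removed has exactly two
completions to a cluster tilting set \cite[Theorem~5.3]{IY}.
\item[(C4)] If $\alpha'$ is the flip of $\alpha\in\T$, there is an exchange
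triangle
\[
    X_\alpha\to\bigoplus_{\beta\to\alpha}X_\beta\to X_{\alpha'}\to X_\alpha[1],
\]
where the sum runs over the arrows of $Q(\T)$ that end at $\alpha$ \cite{KY}.
\end{itemize}
In (C4), morphisms run against the arrows, as they do in \cite{BQ}. The other
convention would reverse the direction of the rotation. We put $X_s=0$ for a
boundary segment $s$.

By a \emph{quadrilateral} $v_1v_2v_3v_4$ we mean an unpunctured $4$-gon whose
interior is embedded in $\surf$, whose sides are arcs or boundary segments,
and whose vertices, listed anticlockwise, all lie in $\M$. Vertices and sides
may be identified in $\surf$. However, adjacent sides are never identified,
since their common vertex would be a puncture. Thus neither diagonal cuts off
a self-folded triangle, and both diagonals are tagged arcs.

Suppose that $v_1v_2$ is a boundary segment and that $v_3v_4$ is a tagged arc
or a boundary segment. Extend the sides and the diagonal $v_1v_3$ to an ideal
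triangulation. The arrows ending at $v_1v_3$ come from $v_1v_2$ and $v_3v_4$,
and those starting there go to $v_2v_3$ and $v_4v_1$. None of them cancel,
because adjacent sides are distinct. So (C4) reads
\begin{equation}\label{eq:quad}
    X_{v_1v_3}\to X_{v_3v_4}\to X_{v_2v_4}\to X_{v_1v_3}[1].
\end{equation}

\section{The tagged rotation}

\subsection{Arcs that meet the boundary}

\begin{definition}[\cite{BQ}]
The \emph{tagged rotation} $\varrho(\alpha)$ of a tagged arc $\alpha$ is
obtained by sliding each end at a point $A\in\M$ along the boundary to $A^+$,
and changing the tag of each end at a puncture.
\end{definition}

The sliding is induced by a homeomorphism supported near $\partial\surf$, so
$\varrho$ permutes the tagged arcs and the tagged triangulations.

\begin{lemma}\label{lem:distinct}
Formula \eqref{eq:main} holds if $\alpha$ joins a point $A\in\M$ to a point
$C\neq A$.
\end{lemma}

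\begin{proof}
Suppose that $C\in\M$. The segments $AA^+$ and $CC^+$ are distinct, and
thickening their union with $\alpha$ gives a quadrilateral $AA^+CC^+$ with
diagonals $\alpha$ and $\varrho(\alpha)$ (Figure~\ref{fig:distinct}, left).
Then \eqref{eq:quad} becomes
$X_\alpha\to0\to X_{\varrho(\alpha)}\to X_\alpha[1]$, so the last map is an
isomorphism.

Suppose that $C\in\PP$. Thickening the union of $\alpha$ and $AA^+$ gives a
once-punctured digon (Figure~\ref{fig:distinct}, right). Take an ideal
triangulation in which this digon consists of a self-folded triangle based at
$A$ and one further triangle. The tagged arcs inside the digon are $\alpha$
and its oppositely tagged copy $\alpha^\times$. The side that follows the
loop anticlockwise in the further triangle is the boundary segment $AA^+$, so
no arrow ends at $\alpha$. The flip of $\alpha$ joins $A^+$ to $C$ inside the
digon and has the tag of $\alpha^\times$, so it is $\varrho(\alpha)$.
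Now (C4) gives the same triangle as before.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.3,>=latex]
  \draw (0,0)--(0,2) (2,0)--(2,2);
  \draw[ultra thick,->] (-.4,0)--(2.6,0);
  \draw[ultra thick,->] (2.4,2)--(-.6,2);
  \draw[red,thick] (0,0)--(2,2);
  \draw[red,thick,dashed] (2,0)--(0,2);
  \node at (.35,.62) {$\alpha$};
  \node at (.85,1.65) {$\varrho(\alpha)$};
  \foreach \x/\y in {0/0,2/0,2/2,0/2} \fill (\x,\y) circle (.06);
  \node[below] at (0,0) {$A$}; \node[below] at (2,0) {$A^+$};
  \node[above] at (2,2) {$C$}; \node[above] at (0,2) {$C^+$};
  \begin{scope}[xshift=5cm]
  \draw[ultra thick,->] (-.4,0)--(2.6,0);
  \draw (0,0) .. controls (-1.6,2.8) and (3.6,2.8) .. (2,0);
  \draw[red,thick] (0,0) to[bend left=25] (1,1.3);
  \draw (0,0) to[bend right=25] node[pos=.78,sloped] {$\times$} (1,1.3);
  \draw[red,thick,dashed] (2,0) -- node[pos=.78,sloped] {$\times$} (1,1.3);
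  \node at (.15,.9) {$\alpha$};
  \node at (.92,.3) {$\alpha^\times$};
  \node at (1.78,.92) {$\varrho(\alpha)$};
  \foreach \x/\y in {0/0,2/0,1/1.3} \fill (\x,\y) circle (.06);
  \node[below] at (0,0) {$A$}; \node[below] at (2,0) {$A^+$};
  \node[above] at (1,1.33) {$C$};
  \end{scope}
\end{tikzpicture}
\caption{Arcs with distinct endpoints}
\label{fig:distinct}
\end{figure}

For a loop, the quadrilateral above would have to use one boundary segment
twice. We use that segment once in each of two quadrilaterals instead.

\begin{lemma}\label{lem:loop}
Formula \eqref{eq:main} holds if $\alpha$ is a non-separating loop based at a
point $A\in\M$.
\end{lemma}

\begin{proof}
Let $s$ be the segment $AA^+$. Take the end of $\alpha$ that is next to the
start of $s$ and slide it along $s$. This gives an arc $\beta$ which bounds a
triangle with $\alpha$ and $s$, and is therefore non-separating as well.
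Cut $\surf$ along $\beta$ to get a connected surface $\surf'$. In $\surf'$,
the sides $s$ and $\beta$ of the triangle form a boundary component $D$ with
exactly two marked points, the start $A$ and the end $B$ of $s$. The arcs
$\alpha$ and $\varrho(\alpha)$ are the loops around $D$ based at $A$ and at
$B$, respectively.

Let $K$ be an endpoint of the other copy of $\beta$, so that $K\notin D$.
Choose an arc $\gamma_0$ in $\surf'$ from $K$ to $A$, and obtain
$\gamma_{i+1}$ from $\gamma_i$ by sliding its end along $D$ to the next marked
point. Figure~\ref{fig:loop} shows these arcs with $D$ unrolled. The $4$-gons
$A_0B_0A_1K$ and $A_1B_1KB_0$ each run only once around $D$, so each is a
quadrilateral in $\surf$. The first has diagonals $\alpha,\gamma_1$ and the
second has diagonals $\gamma_2,\varrho(\alpha)$. In particular, $\gamma_1$ and
$\gamma_2$ are tagged arcs.

Put $X=X_{\gamma_2}$ and $Y=X_{\gamma_1}$. Applying \eqref{eq:quad} to the two
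quadrilaterals, we get triangles
\[
    X_\alpha\to X\xrightarrow{f}Y\to X_\alpha[1],\qquad
    X\xrightarrow{g}Y\to X_{\varrho(\alpha)}\to X[1].
\]
Here $f\neq0$, since $X$ is not a direct summand of $X_\alpha$. A diagonal of
a quadrilateral is compatible with its sides, so (C2) gives
\[
    \Hom(X,X_\alpha[1])=0,\qquad \Hom(X_{\varrho(\alpha)}[-1],Y)=0.
\]
Applying $\Hom(X,-)$ to the first triangle, we find $g=fu$ with $u\in\End X$.
Applying $\Hom(-,Y)$ to the second, we find $f=vg$ with $v\in\End Y$. Hence
\[
    f=vfu=v^nfu^n\qquad\text{for all }n\geq1.
\]
Thus $u$ is not nilpotent, and it is invertible by (C1). It follows that
\[
    X_{\varrho(\alpha)}\cong\Cone(fu)\cong\Cone(f)\cong X_\alpha[1].\qedhere
\]
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.05]
  \fill[gray!18] (0,0)--(3.2,0)--(2.4,2.6)--cycle;
  \fill[gray!18] (8.2,0)--(11.4,0)--(9,2.6)--cycle;
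  \foreach \d in {0,6.6}{
    \begin{scope}[shift={(\d,0)}]
    \draw (0,0)--(4.8,0);
    \draw[ultra thick] (0,0)--(1.6,0) (3.2,0)--(4.8,0);
    \foreach \x in {0,1.6,3.2,4.8}{
      \draw (\x,0)--(2.4,2.6); \fill (\x,0) circle (.07);}
    \fill (2.4,2.6) circle (.07); \node[above] at (2.4,2.63) {$K$};
    \node[below] at (0,-.03) {$A_0$};   \node[below] at (1.6,-.03) {$B_0$};
    \node[below] at (3.2,-.03) {$A_1$}; \node[below] at (4.8,-.03) {$B_1$};
    \node[below] at (.8,0) {$s$}; \node[below] at (2.4,0) {$\beta$};
    \node[below] at (4,0) {$s$};
    \node at (.8,1.25) {$\gamma_0$};   \node at (1.7,1.15) {$\gamma_1$};
    \node at (3.12,1.15) {$\gamma_2$}; \node at (4.02,1.25) {$\gamma_3$};
    \end{scope}}
  \draw[red,thick] (0,0) to[bend left=30] (3.2,0);
  \node at (2.4,.6) {$\alpha$};
  \draw[red,thick,dashed] (8.2,0) to[bend left=30] (11.4,0);
  \node at (9,.7) {$\varrho(\alpha)$};
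\end{tikzpicture}
\caption{The two quadrilaterals of a loop; $A_i$ and $B_i$ are copies of $A$
and $B$}
\label{fig:loop}
\end{figure}

\subsection{From one triangulation to all tagged arcs}

\begin{lemma}\label{lem:strip}
There is a tagged triangulation of $\surf$ in which every arc has an endpoint
in $\M$ and every loop is non-separating.
\end{lemma}

\begin{proof}
If $\surf$ is an unpunctured disc, any triangulation will do. Otherwise, cut
$\surf$ into a single disc along disjoint arcs with endpoints in $\M$. If there
are punctures, enclose all but one of them in self-folded triangles based at
vertices of the disc and remove these triangles. Their tagged arcs join $\M$
to $\PP$. Then cut along one arc from a vertex to the last puncture.

We are left with an unpunctured polygon $\Pi$ having at most one vertex in
$\PP$. The cutting arcs are non-separating because $\Pi$ is connected. At
least one cut was made, so two sides $e,e'$ of $\Pi$ are glued in $\surf$.
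Triangulate $\Pi$ as a strip from $e$ to $e'$: start with $e$, and advance one
endpoint at a time by one side of $\Pi$ until $e'$ is reached. Each of the
resulting diagonals has an endpoint in $\M$. It divides $\Pi$ into a part
containing $e$ and a part containing $e'$. These parts are glued in $\surf$,
so the diagonal is non-separating.
\end{proof}

\begin{theorem}[Br\"ustle-Qiu]\label{thm:main}
For every tagged arc $\alpha$ of $\surf$, we have
$X_{\varrho(\alpha)}\cong X_\alpha[1]$ in $\CC(\surf)$.
\end{theorem}

\begin{proof}
By the three lemmas, \eqref{eq:main} holds for all arcs of one tagged
triangulation. Suppose that it holds for all arcs of a tagged triangulation
$\T$, and let $\alpha'$ be the flip of $\alpha\in\T$. Since $\varrho$ preserves
tagged triangulations and $[1]$ preserves cluster tilting sets, the objects
$X_{\varrho(\beta)}\cong X_\beta[1]$, for $\beta\in\T\setminus\{\alpha\}$, are
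completed to a cluster tilting set by each of
\[
    X_{\varrho(\alpha)}\cong X_\alpha[1],\qquad
    X_{\varrho(\alpha')},\qquad X_{\alpha'}[1].
\]
Neither of the last two is isomorphic to the first, so they are isomorphic to
each other by (C3). Thus \eqref{eq:main} holds for $\alpha'$. Every tagged arc
lies in a tagged triangulation, and these are connected by flips, so the
theorem follows.
\end{proof}

\begin{remark}
In \cite{BQ} the theorem is also written as an equality
$\iota_\surf(\varrho)=[1]$ in the group $\Aut_0\CC(\surf)$. In this group, two
auto-equivalences are identified if they agree on the reachable
indecomposables, and $\iota_\surf(\varrho)$ sends $X_\alpha$ to
$X_{\varrho(\alpha)}$. That equality is therefore the same statement as
Theorem~\ref{thm:main}. We did not assume that $[1]$ preserves reachability;
this is part of the conclusion.
\end{remark}

\section{An application}

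The consequence for Jacobian algebras in \cite[Corollary~4.2]{BQ} now follows
without reference to a particular potential. For an ideal triangulation $\T$,
write $X_\T=\bigoplus_{\beta\in\T}X_\beta$.

\begin{corollary}
Let $W$ be any non-degenerate Jacobi-finite potential on $Q(\T)$, with Jacobian
algebra $J$. Then \eqref{eq:main} holds in the generalized cluster category
$\CC$ of $(Q(\T),W)$, and the $J$-modules $M_\alpha=\Hom(X_\T,X_\alpha[1])$
satisfy $\tau M_\alpha\cong M_{\varrho(\alpha)}$ for all tagged arcs
$\alpha\notin\T$.
\end{corollary}

\begin{proof}
The results cited for (C1)--(C4) apply to every such $W$, and we used nothing
else about the category. By \cite{A} and \cite[Section~3.5]{KR}, the functor
$\Hom(X_\T,-[1])$ gives an equivalence
$\CC/\add X_\T\to\operatorname{mod}J$ under which $[1]$ induces $\tau$.
\end{proof}

\begin{thebibliography}{CKLP}

\bibitem[A]{A} C.~Amiot,
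Cluster categories for algebras of global dimension 2 and quivers with
potential, \emph{Ann. Inst. Fourier} 59 (2009), 2525--2590.

\bibitem[BQ]{BQ} T.~Br\"ustle and Y.~Qiu,
Tagged mapping class groups: Auslander-Reiten translation,
\emph{Math. Z.} 279 (2015), 1103--1120; arXiv:1212.0007.

\bibitem[BZ]{BZ} T.~Br\"ustle and J.~Zhang,
On the cluster category of a marked surface without punctures,
\emph{Algebra Number Theory} 5 (2011), 529--566.

\bibitem[CKLP]{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and
P.-G.~Plamondon, Linear independence of cluster monomials for skew-symmetric
cluster algebras, \emph{Compos. Math.} 149 (2013), 1753--1764.

\bibitem[DK]{DK} R.~Dehy and B.~Keller,
On the combinatorics of rigid objects in 2-Calabi-Yau categories,
\emph{Int. Math. Res. Not.} (2008); arXiv:0709.0882.

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro and D.~Thurston,
Cluster algebras and triangulated surfaces. Part I: Cluster complexes,
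\emph{Acta Math.} 201 (2008), 83--146.

\bibitem[FT]{FT} S.~Fomin and D.~Thurston,
Cluster algebras and triangulated surfaces. Part II: Lambda lengths,
\emph{Mem. Amer. Math. Soc.} 255 (2018), no.~1223.

\bibitem[GS]{GS} A.~Goncharov and L.~Shen,
Donaldson-Thomas transformations of moduli spaces of G-local systems,
\emph{Adv. Math.} 327 (2018), 225--348.

\bibitem[IY]{IY} O.~Iyama and Y.~Yoshino,
Mutation in triangulated categories and rigid Cohen-Macaulay modules,
\emph{Invent. Math.} 172 (2008), 117--168.

\bibitem[KR]{KR} B.~Keller and I.~Reiten,
Cluster-tilted algebras are Gorenstein and stably Calabi-Yau,
\emph{Adv. Math.} 211 (2007), 123--151.

\bibitem[KY]{KY} B.~Keller and D.~Yang,
Derived equivalences from mutations of quivers with potential,
\emph{Adv. Math.} 226 (2011), 2118--2168.

\bibitem[LF]{LF} D.~Labardini-Fragoso,
Quivers with potentials associated to triangulated surfaces,
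\emph{Proc. Lond. Math. Soc.} 98 (2009), 797--839.

\bibitem[QZ]{QZ} Y.~Qiu and Y.~Zhou,
Cluster categories for marked surfaces: punctured case,
\emph{Compos. Math.} 153 (2017), 1779--1819.

\bibitem[R]{R} N.~Reading,
Universal geometric cluster algebras from surfaces,
\emph{Trans. Amer. Math. Soc.} 366 (2014), 6647--6685.

\bibitem[Sch]{Sch} R.~Schiffler,
A geometric model for cluster categories of type $D_n$,
\emph{J. Algebraic Combin.} 27 (2008), 1--21.

\bibitem[Y]{Y} T.~Yurikusa,
Density of $g$-vector cones from triangulated surfaces,
\emph{Int. Math. Res. Not.} (2020); arXiv:1904.12479.

\end{thebibliography}

\end{document}
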